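# The money pump index with entropic optimal transport: hardness, long run limits, and estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The money pump index of Echenique, Lee, and Shum (2011) is the mean, or median, share of expenditure lost on a consumer's revealed preference cycles. Exact computation is known to be NP-hard, and in practice the index is approximated. We settle whether such approximation is possible. In the worst case it is not: with six goods, it is NP-hard to tell an index near zero from an index near one. For data drawn from a regular distribution it is: the mean and the median converge to the same number, which is determined by an entropic optimal transport problem. Rescaling the rows and columns of the revealed preference matrix gives a consistent polynomial-time estimator with no tuning parameter. By contrast, using only short cycles can overstate the index by an arbitrarily large factor, however much data is available.

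## 1 Introduction

A consumer whose choices are cyclic can be made to pay for a round of trades, and the size of the payment is a natural measure of how serious the cycle is. This paper asks what happens when that measure is averaged over all the cycles in a dataset.

An example shows the difficulty. There are two goods, and at prices $(q,1)$, where $1\le q\le 2$, the consumer buys
$$x(q)=(q,\;3-q^2/2). \tag{1}$$
At these prices the bundle $x(q')$ is cheaper than $x(q)$ by $(q-q')^2/2$. So the observations $q=1$ and $q=2$ form a cycle on which an arbitrageur gains one dollar, out of a total expenditure of $8.5$. In fact, every cyclic arrangement of two or more distinct observations is profitable. With 26 observations there are more than $10^{25}$ of them.

In general, a cycle $C=(t_1,\dots,t_k)$ that violates the generalized axiom of revealed preference (GARP) has the *money pump index*
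$$\mathrm{MPI}(C)=\frac{\sum_{j=1}^k p^{t_j}\cdot(x^{t_j}-x^{t_{j+1}})}{\sum_{j=1}^k p^{t_j}\cdot x^{t_j}},\qquad t_{k+1}=t_1. \tag{2}$$
Echenique, Lee, and Shum (2011) summarize a dataset by the mean or median of (2) over all violations, and approximate these statistics using short cycles. Smeulders et al. (2013) prove that computing either statistic exactly is NP-hard. This leaves two questions open. Can the statistics be approximated efficiently? And what do they measure when the dataset is large?

### 1.1 The index in the worst case

Our first result rules out any useful guarantee that covers all datasets. The index lies in $[0,1]$, so reporting $1/2$ gives an error of at most $1/2$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm guarantees a smaller constant error, even with six goods.

### 1.2 The long run index

Now suppose that observations are drawn from a distribution $\mu$. Consider the joint distributions of two observations $(p,x)$ and $(p',x')$ under which both have law $\mu$ and $x$ is revealed preferred to $x'$. Let $\pi^*$ be the one closest to independence in relative entropy. Under a regularity condition on $\mu$, our main result says that the mean and the median of (2) both converge to
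$$\mathrm{EMP}_0=\frac{\mathbf E_{\pi^*}[\,p\cdot(x-x')\,]}{\mathbf E_\mu[\,p\cdot x\,]}. \tag{3}$$
We call this number the *entropic money pump*. Indeed, all but an exponentially small fraction of the violations have an index close to it. Its sample version is obtained from a convex program and has the same limit.

### 1.3 Related Literature

**Money pumps.** Smeulders et al. (2013) propose replacing the mean and median by the maximum and minimum, which they compute in polynomial time. Kader (2026) also studies tractable estimation of the index. We know of no earlier inapproximability theorem for the mean or median, and of no earlier identification of their limit. Lanier, Polisson, and Quah (2024) use optimal transport to study a different quantity, the profit of the best trading strategy. We use their bound on profit by wasted quasilinear utility in Proposition 3.2.

**Counting and entropy.** Our reduction pads a graph so that long cycles dominate, as in Jerrum, Valiant, and Vazirani (1986). Cuckler and Kahn (2009) count Hamiltonian cycles through entropy when every vertex is adjacent to at least half of the graph. Revealed preference graphs need not satisfy any such degree condition. Our upper bound uses the method of Radhakrishnan (1997), and our lower bound joins paths through a reserved set, as in Rödl, Ruciński, and Szemerédi (2006). The link between permanents and matrix scaling is developed by Linial, Samorodnitsky, and Wigderson (2000).

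**Entropic optimal transport.** Mukherjee (2016) and Harchaoui, Liu, and Pal (2024) obtain entropic transport limits for exponentially weighted random permutations. Our problem involves a single cycle, of unrestricted length, subject to a hard constraint on each step. Most of our work goes into showing that enough such cycles exist.

**Outline of the paper.** Section 2 treats finite datasets. It contains the hardness result (Theorem 2.1) and defines the estimator. Section 3 contains the limit theorem (Theorem 3.1) and examines short cycles. Section 4 concludes. Proofs are in the Appendix.

## 2 The Money Pump Index

### 2.1 Violations

There are $L\ge2$ goods. A *dataset* consists of observations $(p^t,x^t)\in\mathbb R^L_{++}\times\mathbb R^L_+$ for $t=1,\dots,T$. Let
$$e_t=p^t\cdot x^t,\qquad g_{ts}=p^t\cdot(x^t-x^s),$$
and write $t\to s$ if $g_{ts}\ge0$. Note that $t\to t$, and that $g_{ts}\le e_t$.

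A *violation* is a cycle $t_1\to\cdots\to t_k\to t_1$ of distinct indices in which at least one inequality is strict. Rotations of a cycle are identified. Let $N_T$ be the number of violations. Let $\mathrm{Mean}_T$ and $\mathrm{Med}_T$ be the mean and median of (2) over them, or zero if there are none.

### 2.2 Approximating the index

**Theorem 2.1.** *For datasets with six goods and rational entries, it is NP-hard to distinguish between the following cases.*

1. *Both $\mathrm{Mean}_T$ and $\mathrm{Med}_T$ are at least $1-1/\sqrt T$.*
2. *Both are positive and at most $2^{-\sqrt T}$.*

So, unless $\mathrm P=\mathrm{NP}$, neither statistic can be approximated in polynomial time to within $1/2-\varepsilon$, or to within a factor polynomial in $T$. The datasets in the proof are highly structured and have very unequal expenditures. This leaves room for a method that works on typical data.

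### 2.3 The entropic money pump

Call a $T\times T$ matrix $P$ *admissible* if it is doubly stochastic and $P_{ts}=0$ unless $t\to s$. Call a permutation admissible if its matrix is. The identity is admissible. Each violation gives a different admissible permutation, which fixes the observations outside the cycle.

Let $\hat P$ be the unique admissible matrix that maximizes the entropy $H(P)=-\sum_{t,s}P_{ts}\log P_{ts}$. Put $H_T=H(\hat P)$ and
$$\mathrm{EMP}_T=\frac{\sum_{t,s}\hat P_{ts}\,g_{ts}}{\sum_t e_t}.$$

**Proposition 2.1.** *Every admissible $P$ satisfies $H_T-H(P)=\sum_{t,s}P_{ts}\log(P_{ts}/\hat P_{ts})$. In particular, every admissible permutation $\sigma$ satisfies $\prod_t\hat P_{t\sigma(t)}=e^{-H_T}$.*

Entropy can be maximized over this polytope to any accuracy in polynomial time. By the proposition and Pinsker's inequality, an approximate maximizer is close to $\hat P$. Hence $\mathrm{EMP}_T$ can also be computed to any accuracy in polynomial time. In practice, one starts from the 0–1 matrix of the relation $\to$ and alternately normalizes its rows and columns (Sinkhorn and Knopp, 1967).

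## 3 The Long Run Index

### 3.1 The data

Let $\mu$ be a distribution over observations with $\mathbf E_\mu[p\cdot x]<\infty$. Revealed preference depends on an observation only through
$$z=(q,x)\in\mathbb R^d,\qquad q=(p_1/p_L,\dots,p_{L-1}/p_L),\qquad d=2L-1.$$
We use the maximum norm on $\mathbb R^d$, and identify a subset of $\mathbb R^d$ with the observations whose $z$ lies in it. A *box* is a product of intervals.

**Assumption 1.** Under $\mu$, the vector $z$ has a bounded density $f$. There is $a>0$ such that, for every small $\delta>0$, some connected set $K_\delta\subseteq\{|z|\le1/\delta\}$ has $\mu(K_\delta)\ge1-\delta^a$ and $f\ge\delta$ at all points within distance $\delta$ of $K_\delta$.

The assumption holds if $z$ is nondegenerate lognormal: take $K_\delta$ to be a ball in logarithmic coordinates whose radius is a small multiple of $\sqrt{\log(1/\delta)}$. It also holds if $f$ is bounded, has bounded convex support, and is at least a constant times a power of the distance to the boundary. Since only relative prices enter, income may be fixed or random.

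Next, let $(p^t,x^t)_{t\ge1}$ be a sequence of observations, and let $\mu_T$ be the empirical distribution of the first $T$.

**Assumption 2.** We have $\mu_T\to\mu$ weakly and $\frac1T\sum_{t\le T}e_t\to\mathbf E_\mu[p\cdot x]$. For some $c>0$, $\sup_B|\mu_T(B)-\mu(B)|=O(T^{-c})$, where the supremum is over boxes.

Independent draws from $\mu$ satisfy this almost surely, by the strong law and the Vapnik–Chervonenkis inequality. Independence plays no other role in Theorem 3.1.

### 3.2 Couplings

Let $\Pi$ be the set of distributions of pairs $((p,x),(p',x'))$ that have both marginals equal to $\mu$ and satisfy $p\cdot x\ge p\cdot x'$ almost surely. Writing $\mathrm{KL}$ for relative entropy, let
$$I=\inf_{\pi\in\Pi}\mathrm{KL}(\pi\,\|\,\mu\otimes\mu).$$

**Proposition 3.1.** *Under Assumption 1, $I$ is finite and is attained by a unique $\pi^*$. The stationary Markov chain whose consecutive states have joint law $\pi^*$ is ergodic.*

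Thus $\mathrm{EMP}_0$ in (3) is well defined.

### 3.3 Asymptotics

**Theorem 3.1.** *Under Assumptions 1 and 2,*
$$\lim_T\mathrm{Mean}_T=\lim_T\mathrm{Med}_T=\lim_T\mathrm{EMP}_T=\mathrm{EMP}_0 .$$
*Moreover,*

1. *$\log N_T=T\log T-(1+I)T+o(T)$.*
2. *For each $\varepsilon>0$ there is $\gamma>0$ such that, for all large $T$, at most $e^{-\gamma T}N_T$ violations have $|\mathrm{MPI}(C)-\mathrm{EMP}_0|>\varepsilon$.*

The intuition is that long cycles vastly outnumber short ones. A typical violation therefore uses nearly every observation, which forces both marginals to be $\mu$. Among the couplings with these marginals, $\pi^*$ is realized by the most cycles.

The delicate step is the lower bound in item 1. Omitting one observation costs a factor of about $T$ in the count, so we can omit only $o(T/\log T)$ of them. We deal with this using curves like (1), along which any two observations form a violation. These curves fill the space. As a result, *every* sizable set of leftover observations contains many long paths.

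### 3.4 Short cycles

Let $\mathrm{Mean}^k_T$ be the mean of (2) over violations of length at most $k$.

**Proposition 3.2.** *For every $k\ge2$ and $\varepsilon>0$ there is a two-good distribution satisfying Assumption 1 such that, under independent sampling, almost surely*
$$\lim_T\mathrm{Mean}_T<\varepsilon\qquad\text{and}\qquad\lim_T\mathrm{Mean}^k_T>1/100 .$$

The reason is that short cycles can be concentrated on a small group of erratic observations. A typical long cycle contains that group only in proportion to its frequency.

## 4 Conclusion

The mean and median money pump indices cannot be efficiently approximated on all datasets unless $\mathrm P=\mathrm{NP}$. On regular data they have a common limit, which matrix scaling estimates consistently. Our limit theorem gives no rate of convergence, so it does not bound the error in a short panel. It also does not cover distributions without a density.

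## References

Cuckler, B., and J. Kahn (2009). Hamiltonian cycles in Dirac graphs. *Combinatorica* 29.

Echenique, F., S. Lee, and M. Shum (2011). The money pump as a measure of revealed preference violations. *Journal of Political Economy* 119.

Harchaoui, Z., L. Liu, and S. Pal (2024). Asymptotics of discrete Schrödinger bridges via chaos decomposition. *Bernoulli* 30.

Jerrum, M., L. Valiant, and V. Vazirani (1986). Random generation of combinatorial structures from a uniform distribution. *Theoretical Computer Science* 43.

Kader, G. (2026). Tractable estimation of the money pump index. arXiv:2609.16086.

Lanier, J., M. Polisson, and J. K.-H. Quah (2024). Revealed preference with optimal transport: money pumps, bounded rationality, and preference recovery. arXiv preprint.

Linial, N., A. Samorodnitsky, and A. Wigderson (2000). A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents. *Combinatorica* 20.

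Mukherjee, S. (2016). Estimation in exponential families on permutations. *Annals of Statistics* 44.

Radhakrishnan, J. (1997). An entropy proof of Bregman's theorem. *Journal of Combinatorial Theory A* 77.

Rödl, V., A. Ruciński, and E. Szemerédi (2006). A Dirac-type theorem for 3-uniform hypergraphs. *Combinatorics, Probability and Computing* 15.

Sinkhorn, R., and P. Knopp (1967). Concerning nonnegative matrices and doubly stochastic matrices. *Pacific Journal of Mathematics* 21.

Smeulders, B., L. Cherchye, F. Spieksma, and B. De Rock (2013). The money pump as a measure of revealed preference violations: a comment. *Journal of Political Economy* 121.

# Appendix

## A Proofs

### A.1 Section 2 Proofs

**Proof of Theorem 2.1.** We reduce from the directed Hamiltonian path problem. Let $G$ be a simple digraph on $n$ vertices, with $n$ large, and put $k=2n^3$.

*Step 1: a larger digraph.* Replace each vertex $u$ by a gadget consisting of an entry node, $k$ layers of two nodes each, and one exit node for each arc leaving $u$. The entry points to both nodes of the first layer. Each node in a layer points to both nodes of the next. The nodes of the last layer point to all exits of $u$, and the exit for $(u,v)$ points to the entry of $v$. Call this the *main part*.

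Add a separate *decoy*, consisting of an entry and $kn-k/2$ layers, with the last layer pointing back to the entry. It has exactly $2^{kn-k/2}$ cycles. Number all nodes $1,\dots,T-1$ so that the successors of each node are consecutive integers. We have $T\le9n^4$.

Let $S$ be the number of simple paths in the main part. Every cycle there has more than $k$ arcs, and deleting any one gives a path that determines the cycle. So the main part has at most $S/k$ cycles.

If $G$ has a Hamiltonian path, then $S\ge2^{kn}$. Suppose it has none. A simple path enters each gadget at most once, so only its initial gadget can be visited twice. After dropping the first visit in that case, its gadgets form a simple path of $G$. It therefore meets at most $n-1$ gadgets. It is determined by its endpoints, its sequence of gadgets, and the first node it uses in each layer. Hence
$$S\le T^2(n+1)^n\,2^{k(n-1)}. \tag{4}$$

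*Step 2: the dataset.* If node $t$ has successors $\alpha,\dots,\beta$, let
$$h_t(y)=(y-t)^2(y-\alpha+\tfrac12)(y-\beta-\tfrac12).$$
If it has none, let $h_t(y)=(y-t)^2$. For nodes $s\ne t$, the value $h_t(s)$ is negative when $s$ is a successor and positive otherwise. Let $c_{tj}$ be the coefficient of $y^j$ in $h_t$, let $B=1+\max_{t,j}|c_{tj}|$, and let $\Lambda=2^T$. Define
$$x^t=(t,\,t^2,\,t^3,\,t^4,\,\Lambda-t-t^2-t^3-t^4,\,0),$$
$$p^t=\Big(1+\frac{c_{t1}}B,\,\dots,\,1+\frac{c_{t4}}B,\,1,\,\rho_t\Big),$$
where $\rho_t=1$ in the main part and $\rho_t=3\Lambda$ in the decoy. Then $g_{ts}=-h_t(s)/B$, so revealed preference reproduces the digraph, with every arc strict. Also $|p^t\cdot x^s-\Lambda|\le4T^4$.

The last observation is $x^T=(0,0,0,0,0,1)$ and $p^T=(1,1,1,1,1,\Lambda^2)$. It points to every node, and the nodes pointing to it are exactly those of the main part. So exactly $S$ violations contain it. The dataset has size polynomial in $n$.

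*Step 3: the index.* A violation containing observation $T$ has index at least
$$\frac{\Lambda^2-\Lambda}{\Lambda^2+2T\Lambda}\ge1-\frac{3T}\Lambda.$$
Any other violation has index at most $16T^4/\Lambda$.

If $G$ has a Hamiltonian path, violations of the second kind make up a fraction at most $1/k+2^{-k/2}$. If it has none, (4) shows that those of the first kind make up a fraction at most $T^2(n+1)^n2^{-n^3}$. Since $\sqrt T\le3n^2$, these give cases 1 and 2 for large $n$. ∎

**Proof of Proposition 2.1.** Suppose $P$ were positive at an entry where $\hat P$ vanishes. Moving from $\hat P$ toward $P$ would then raise entropy at an infinite rate, which is impossible. Hence $\hat P+u(P-\hat P)$ is admissible for small $u$ of either sign. The first-order condition gives $-\sum P_{ts}\log\hat P_{ts}=H_T$, and both claims follow. ∎

### A.2 Section 3 Proofs

#### A.2.1 Linked boxes

Assumption 1 is maintained in Sections A.2.1–A.2.3, and Assumption 2 is used whenever the sample appears.

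For $z=(q,x)$ and $z'=(q',x')$, let $\Gamma(z,z')=(q,1)\cdot(x-x')$. Call two sets $U,V$ *linked* if $\Gamma(z,z')>0$ and $\Gamma(z',z)>0$ for all $z\in U$ and $z'\in V$. Linked sets are disjoint.

Let $\varphi_s(z)$ be obtained from $z$ by adding $s$ to both $q_1$ and $x_1$, and subtracting $sq_1+s^2/2$ from $x_L$. These maps form a flow, and
$$\Gamma(z,\varphi_sz)=\Gamma(\varphi_sz,z)=s^2/2 .$$
Suppose $|z|,|\varphi_sz|\le R$ with $R\ge1$. Moving both points by at most $r\le1$ changes $\Gamma$ by at most $6LRr$. Therefore
$$\text{the cubes of radius } r\le\min\Big\{1,\frac{s^2}{16LR}\Big\}\text{ around } z \text{ and } \varphi_sz \text{ are linked.} \tag{5}$$

**Lemma 1.** *There are $b\ge1$ and $\eta_0>0$ with the following property. If $\eta\le\eta_0$ and a measure $\nu\le\mu$ has mass at least $\eta$, then there are two linked boxes, each of $\nu$-mass at least $\eta^b$. For large $T$, the same holds for all $\nu\le\mu_T$ and all $\eta\in[(\log T)^{-2},\eta_0]$.*

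*Proof.* Let $F$ be an upper bound for $f$. Set
$$R=(4/\eta)^{1/a},\qquad s_0=\frac{\eta}{16F(8R^2)^{d-1}},\qquad r=\frac{s_0^2}{32LR}.$$
Cover $\{|z|\le R\}$ by $J\le(3R/r)^d$ disjoint grid cubes of side $r$. Together they have $\nu$-mass at least $\eta/2$, and each has mass at most $2Fr^d$. In the empirical case these two bounds follow from Assumption 2, because $1/\eta$ and $1/r$ are at most fixed powers of $\log T$.

Call a cube *heavy* if its mass is at least $\eta/(4J)$. The union $U$ of the heavy cubes has mass at least $\eta/4$, and so has volume at least $\eta/(8F)$. It lies in $\{|z|\le2R\}$.

Replace the coordinates $x_1$ and $x_L$ by $x_1-q_1$ and $x_L+q_1^2/2$. This preserves volume and turns the orbits of $\varphi$ into lines in the $q_1$ direction. On $U$, the other $d-1$ coordinates are at most $4R^2$ in absolute value. By Fubini's theorem, some orbit meets $U$ in a set of length at least $2s_0$. So $U$ contains points $z$ and $\varphi_sz$ with $s\ge s_0$. By (5), the heavy cubes containing them are linked. Finally, $\eta/(4J)$ is at least a fixed power of $\eta$ when $\eta$ is small. ∎

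**Lemma 2.** *There is $b'$ such that, for small $\delta$, there is a family $\mathcal G_\delta$ of at most $\delta^{-b'}$ boxes with these properties. Each box has $\mu$-mass at least $\delta^{b'}$. The set $K_\delta$ is covered by boxes of the family that have disjoint interiors. The graph joining linked boxes of $\mathcal G_\delta$ is connected.*

*Proof.* Put $r=\delta^6$ and $s=\delta^2/4$. Take the closed grid cubes $Q$ of side $r$ that meet $K_\delta$. For each, choose $z_Q\in Q\cap K_\delta$, and add the cube $Q^*$ of radius $r$ around $\varphi_sz_Q$. There are $O(\delta^{-7d})$ cubes in all.

Since $|\varphi_sz_Q-z_Q|\le\delta/2$, all these cubes lie within $\delta$ of $K_\delta$. So each has mass at least $\delta r^d$. By (5), with radius $2r$ and $R=2/\delta$, the cube $Q^*$ is linked to $Q$ and to every grid cube touching $Q$. As $K_\delta$ is connected, any two of our grid cubes are joined by a chain of our grid cubes in which consecutive ones touch. ∎

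**Proof of Proposition 3.1.** Let $\mathcal W$ be the set of pairs in which each observation is strictly revealed preferred to the other. We construct an element of $\Pi$ that has finite relative entropy and positive density on $\mathcal W$.

Start with half of the restriction of $\mu\otimes\mu$ to $\mathcal W$. Its two marginals are equal. Let $\nu$ be $\mu$ minus this marginal.

For $j=0,1,\dots$, put $\eta_j=2^{-j}\eta_0$, and repeat the following while $\nu$ has mass at least $\eta_j$. By Lemma 1, choose measures $\alpha,\beta\le\nu$ on linked boxes, each of mass exactly $\eta_j^b$. Add $(\alpha\otimes\beta+\beta\otimes\alpha)/\eta_j^b$ to the coupling, and subtract $\alpha+\beta$ from $\nu$.

Stage $j$ has at most $\eta_j^{-b}$ repetitions, so it adds a density $h_j\le\eta_j^{-2b}$ with respect to $\mu\otimes\mu$. For $j\ge1$, the integral of $h_j$ is at most $2\eta_j$. With $\kappa=1+1/(4b)$, we get $\int h_j^\kappa\le2\eta_j^{1/2}$. Hence $\sum_jh_j\in L^\kappa$. The mass of $\nu$ tends to zero, so the limit belongs to $\Pi$ and has finite relative entropy.

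The set $\Pi$ is convex and weakly compact, and relative entropy is lower semicontinuous and strictly convex. So there is a unique minimizer $\pi^*$. Its density is positive almost everywhere on $\mathcal W$. Otherwise, moving toward the coupling just constructed would lower relative entropy at an infinite rate.

A stationary Markov chain is ergodic if every set $S$ with $\pi^*(S\times S^c)=0$ has measure zero or one. Take such an $S$, and linked boxes $U,V$ of positive mass. If $\mu(U\cap S)>0$, then $\mu(V\setminus S)=0$, and in turn $\mu(U\setminus S)=0$. By Lemma 2, $K_\delta$ lies, up to a null set, in $S$ or in $S^c$. Letting $\delta\to0$ gives $\mu(S)\in\{0,1\}$. ∎

#### A.2.2 Constructing violations

**Lemma 3.** $\log N_T\ge T\log T-(1+I)T-o(T)$.

*Proof.* Fix a small $\varepsilon>0$. We write $\omega(\varepsilon)$ for quantities that do not depend on $T$ and tend to zero with $\varepsilon$. A *path* is a sequence of distinct indices, each strictly revealed preferred to the next.

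*Step 1: a reserve.* Let $\delta=(\log T)^{-2/a}$. Reserve $\lceil\sqrt T\rceil$ observations in each box of $\mathcal G_\delta$, which is possible for large $T$ by Lemma 2 and Assumption 2. Call an observation *available* if it lies in a box of $\mathcal G_\delta$ and is not reserved. All but $O(T/\log^2T)$ observations are available.

*Step 2: a long path.* Let $(Z_j)$ be the chain in Proposition 3.1. Ties have $\mu\otimes\mu$-measure zero, so $\Gamma(Z_j,Z_{j+1})>0$ almost surely. Fix linked open boxes $A,B$ of positive mass. By ergodicity, there is $\ell$ such that each is visited in $\ell$ consecutive steps with probability at least $1-\varepsilon/2$. Fix $k\ge\ell/\varepsilon$.

Partition a large cube into small cubes, and treat its complement as one further cell. Let $\lambda$ be the law of the word formed by the cells of $Z_1,\dots,Z_k$. Call a word *good* if:

- all its cells are cubes, and $\Gamma>0$ on the product of each cell with the next;
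- one of its first $\ell$ cells lies in $B$, and one of its last $\ell$ cells lies in $A$.

By continuity of $\Gamma$, we can fix the partition so that good words have probability $\tau\ge1-2\varepsilon$. Let $\lambda'$ be $\lambda$ conditioned on being good, and let $\lambda_0$ be the law of the word under independent sampling from $\mu$. The chain rule and data processing give $\mathrm{KL}(\lambda\|\lambda_0)\le(k-1)I$. Splitting this sum into good and bad words gives
$$\tau\,\mathrm{KL}(\lambda'\|\lambda_0)\le(k-1)I+\log2. \tag{6}$$

For each good word $w$, put $m_w=\lfloor(1-\varepsilon)T\lambda(w)/k\rfloor$. Let $m=\sum_wm_w$ and $n=km$, so that $(1-3\varepsilon)T\le n\le T$ for large $T$. We count the sequences of $n$ distinct available observations that consist of $m$ blocks of length $k$, of which $m_w$ have word $w$.

There are $m!/\prod_wm_w!$ orders for the words. By stationarity, each cube $Q$ is needed $n_Q\le(1-\varepsilon)T\mu(Q)$ times. For large $T$ it contains at least $(1-\varepsilon)T\mu(Q)$ available observations. Since $M!/(M-j)!\ge(M/e)^j$, its positions can be filled in at least $((1-\varepsilon)T\mu(Q)/e)^{n_Q}$ ways. By Stirling's formula and (6), the logarithm of the number of sequences is at least
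$$n\log\frac{(1-\varepsilon)T}{e}-m\,\mathrm{KL}(\lambda'\|\lambda_0)-o(T)\;\ge\;n\log T-(1+I+\omega(\varepsilon))T-o(T).$$

In each block, delete the observations before its first cell in $B$ and after its last cell in $A$. Because $A$ and $B$ are linked, the shortened blocks concatenate into one path. The number $u$ of deletions is the same for every sequence, and $u\le2\ell m\le2\varepsilon T$. A given path arises from at most $\binom nuT^u$ sequences. So we have at least
$$\exp\{n'\log T-(1+I+\omega(\varepsilon))T-o(T)\} \tag{7}$$
paths on $n'=n-u\ge(1-5\varepsilon)T$ observations.

*Step 3: the leftover observations.* Fix one of these paths. Let $n''\le5\varepsilon T$ be the number of available observations outside it. While the number still unused is $\eta T$ with $\eta\ge(\log T)^{-2}$, apply Lemma 1 to their empirical measure. By some fixed rule, choose two linked boxes and $j=\lceil\eta^bT\rceil$ unused observations in each.

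These $2j$ observations can be arranged in an alternating path in at least $(j!)^2\ge(j/e)^{2j}$ ways. Each observation thus contributes at least $\log T-1-b\log(1/\eta)$ to the logarithm of the count. Over all the observations used, the terms $\log(1/\eta)$ sum to at most
$$\sum_{i=1}^{n''}\log(T/i)\le\omega(\varepsilon)T.$$
The procedure ends after at most $(\log T)^{2b}$ rounds and leaves fewer than $T/\log^2T$ observations. So the number of resulting lists of paths is at least
$$\exp\{n''\log T-\omega(\varepsilon)T-o(T)\}. \tag{8}$$

*Step 4: closing the cycle.* Join the end of each path to the start of the next, and the last to the first. To make a join, follow a walk of positive length in the graph of Lemma 2, taking a fresh reserved observation in each intermediate box. A join needs at most $|\mathcal G_\delta|$ observations. The total needed is at most a fixed power of $\log T$, so the reserve suffices.

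The result is a violation. Once its starting point is marked, deleting the reserved observations recovers the choices in Steps 2 and 3. So each violation arises at most $T$ times. Multiply (7) by (8), use $n'+n''=T-O(T/\log^2T)$, and let $\varepsilon\to0$. ∎

#### A.2.3 Concentration

Let $\psi(v)=\int_0^1\log(v+u)\,du$ for $v\ge0$. This function is continuous, increasing and concave, and $\psi(0)=-1$. Let $\bar m=\frac1T\sum_t\max_s\hat P_{ts}$.

**Lemma 4.** *Let $c_{ts}\in[0,K]$ and $\bar c_t=\sum_s\hat P_{ts}c_{ts}$. For every real $\theta$,*
$$\log\sum_{\sigma\text{ admissible}}\exp\Big\{\theta\sum_t(c_{t\sigma(t)}-\bar c_t)\Big\}\le H_T+\frac{T\theta^2K^2}8+T\psi\big(e^{|\theta|K}\bar m\big).$$

*Proof.* Put $A_{ts}=\hat P_{ts}e^{\theta(c_{ts}-\bar c_t)}$. By Proposition 2.1, the left side equals $H_T+\log\operatorname{per}A$, where $\operatorname{per}A=\sum_\sigma\prod_tA_{t\sigma(t)}$. Draw $\sigma$ with probability proportional to $\prod_tA_{t\sigma(t)}$. Then $\log\operatorname{per}A$ is the entropy of $\sigma$ plus $\sum_t\mathbf E\log A_{t\sigma(t)}$.

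Give the rows independent uniform labels $u_t\in[0,1]$, and reveal $\sigma$ in decreasing order of the labels. Let $S_t$ be the set of columns unused when row $t$ is reached. The chain rule and Gibbs' inequality give
$$\log\operatorname{per}A\le\sum_t\mathbf E\log\sum_{s\in S_t}A_{ts}.$$
Given $\sigma$ and $u_t$, each column other than $\sigma(t)$ belongs to $S_t$ with probability $u_t$. By Jensen's inequality, term $t$ is at most
$$\int_0^1\log\Big(\max_sA_{ts}+u\sum_sA_{ts}\Big)du.$$
Now $\sum_sA_{ts}\le e^{\theta^2K^2/8}$ by Hoeffding's lemma, and $A_{ts}\le e^{|\theta|K}\hat P_{ts}$. Sum over $t$ and use the concavity of $\psi$. ∎

**Proof of Theorem 3.1.**

*Step 1: the number of violations.* Since $\operatorname{per}\hat P\le1$, Proposition 2.1 gives $H_T\ge\log N_T$. By Lemma 3, $H_T\ge T\log T-O(T)$. A row with largest entry $m$ has entropy at most $\log2+(1-m)\log T$, so $\bar m\to0$. Lemma 4 with $\theta=0$ now gives
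$$\log N_T\le H_T-T+o(T). \tag{9}$$
Together with Lemma 3, this yields $\limsup_T(\log T-H_T/T)\le I$.

Let $\pi_T$ put mass $\hat P_{ts}/T$ on the pair of observations $(t,s)$. Both its marginals are $\mu_T$, and
$$\mathrm{KL}(\pi_T\|\mu_T\otimes\mu_T)\le\log T-H_T/T.$$
The sequence $\pi_T$ is tight. Its limit points lie in $\Pi$, because the constraint $p\cdot x\ge p\cdot x'$ is closed. Relative entropy is jointly lower semicontinuous under weak convergence, so every limit point has relative entropy at most $I$. Hence $\pi_T\to\pi^*$ and $\log T-H_T/T\to I$. By Lemma 3, (9) holds with equality, which proves item 1.

*Step 2: the estimator.* Fix $\varepsilon>0$. Assumption 2 makes expenditure uniformly integrable. So there is $K\ge1$ with
$$\sum_t(e_t-K)_+\le\varepsilon T \tag{10}$$
for large $T$, and with $\mathbf E_\mu(p\cdot x-K)_+\le\varepsilon$. Put $c_{ts}=\min\{(g_{ts})_+,K\}$. Whenever $t\to s$, we have $0\le g_{ts}-c_{ts}\le(e_t-K)_+$. The truncated gain is a bounded continuous function of the pair, so its expectation under $\pi_T$ converges to that under $\pi^*$. As $\varepsilon$ is arbitrary, $\mathrm{EMP}_T\to\mathrm{EMP}_0$.

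*Step 3: typical violations.* Apply Lemma 4 with $\theta=\pm4\varepsilon/K^2$, and use Markov's inequality and equality in (9). The fraction of violations whose permutation satisfies
$$\Big|\sum_t(c_{t\sigma(t)}-\bar c_t)\Big|>\varepsilon T$$
is at most $\exp\{-2\varepsilon^2T/K^2+o(T)\}$. Also, at most $T^{(1-\varepsilon/K)T+1}$ cycles omit more than $\varepsilon T/K$ observations. By item 1, these form a fraction less than $e^{-T}$ for large $T$.

Consider any remaining violation. By (10), its numerator in (2) is within $2\varepsilon T$ of $\sum_{t,s}\hat P_{ts}g_{ts}$, and its denominator is within $2\varepsilon T$ of $\sum_te_t$. Average expenditure has a positive limit and $\varepsilon$ is arbitrary, so item 2 follows from Step 2. Since every index lies in $[0,1]$, item 2 implies convergence of the mean and the median. ∎

#### A.2.4 Short cycles

**Proof of Proposition 3.2.** Let $U(x)=10\log x_1+10\log x_2$. Define $\mu_0$ as follows. With probability $\theta$, the observation is given by (1), with $q$ uniform on $[1,2]$. Otherwise $p$ is uniform on $[1,2]^2$ and $x=(10/p_1,10/p_2)$, which maximizes $U(x)-p\cdot x$.

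An observation of the first kind spends at most $5$ and cannot afford any bundle of the second kind. Observations of the second kind satisfy GARP. So, almost surely, $k$ independent draws form a violation exactly when all are of the first kind. In that event the expected gain per step is $\mathbf E(q-q')^2/2=1/12$. The conditional expectation of the index is therefore at least $1/60$.

Obtain $\mu$ from $\mu_0$ by adding uniform noise on $[-\xi,\xi]^4$, and then mixing in the uniform distribution on $[1/2,11]^4$ with weight $\xi<1/2$. The density of $z$ is bounded, is supported on a box, and is at least a constant times the distance to its boundary. So Assumption 1 holds.

Under $\mu$ there are on the order of $T^k$ violations of length $k$, and $O(T^{k-1})$ shorter ones. By the strong law for U-statistics, $\mathrm{Mean}^k_T$ converges almost surely to the expected index of $k$ independent draws, conditional on their forming a violation. Ties have probability zero under $\mu_0\otimes\mu_0$. So, as $\xi\to0$, this conditional expectation converges to its value under $\mu_0$. It exceeds $1/100$ for small $\xi$.

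Finally, we bound the gain by wasted quasilinear utility, as in Lanier, Polisson, and Quah (2024). Let $V(p)=\max_y\{U(y)-p\cdot y\}$. Under $\pi^*$ the bundles $x$ and $x'$ have the same law, so
$$\mathbf E_{\pi^*}[p\cdot(x-x')]=\mathbf E_{\pi^*}\big[U(x')-p\cdot x'-U(x)+p\cdot x\big]\le\mathbf E_\mu\big[V(p)-U(x)+p\cdot x\big].$$
The last integrand is continuous on $[1/2,11]^4$ and vanishes on observations of the second kind. Expenditure there is at least $1/2$. Choosing $\theta$ small, and then $\xi$ small, gives $\mathrm{EMP}_0<\varepsilon$. Theorem 3.1 completes the proof. ∎
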